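\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{A Short Proof that Covert Communication\\ Can Be Computationally Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang, Bakshi and Jaggi that concatenated codes of polynomial complexity carry $\Theta(\sqrt n)$ bits reliably and covertly over $n$ uses of a Binary Symmetric Channel (BSC), with no shared secret, whenever the eavesdropper's channel is the noisier one. The main difficulty is the dependence that the outer code creates between chunks. We handle it with one application of Jensen's inequality and the fact that Reed--Solomon codewords rarely agree on a given set of positions. The proof also gives more. For every $\gamma>0$, decoding time and storage are $\OO(n^{1+\gamma}\log n)$, however close the two channels are.
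\end{abstract}

\section{Introduction}

Alice either stays silent or sends Bob a message over a BSC($p$). Willie listens through a BSC($q$) with $q>p$, knows the code, and tries to tell which of the two is happening. Alice needs a code that Bob can decode and that leaves Willie little better off than guessing.

Bash \emph{et al.}~\cite{BGT} showed for Gaussian channels that the number of covert bits grows as the square root of the blocklength. Che \emph{et al.}~\cite{CBJ} proved such a law for BSCs without a shared secret. The optimal constants were found in~\cite{WWZ,Bloch,TB}, and Bloch and Guha~\cite{BG} showed that pulse-position modulation (PPM) is optimal. These results use random codes whose decoders search exponentially many codewords.

Zhang, Bakshi and Jaggi~\cite{ZBJ} reached the throughput of~\cite{CBJ} in polynomial time. Following Forney~\cite{Forney}, they concatenated a Reed--Solomon (RS) code with random low-weight inner codes. Kadampot, Tahmasbi and Bloch~\cite{KTB} later reached the covert capacity of binary-input channels, under a relative entropy constraint, with multilevel-coded PPM. Their efficient scheme rests on the theory of polar codes and uses private randomness at the encoder.

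In this paper we prove a strengthening of the main theorem of~\cite{ZBJ} by elementary means. Apart from textbook inequalities, we import only the running times of RS encoding and decoding. Section~\ref{sec:intuition} explains the argument and its sources. Sections~\ref{sec:model} and~\ref{sec:result} state the model and the theorem, and Sections~\ref{sec:code} and~\ref{sec:def} define the code and its output distributions. Covertness is proved in Section~\ref{sec:covert} and reliability in Section~\ref{sec:reliable}.

\section{Intuition}\label{sec:intuition}

\subsection{Challenges}

The chunks of a concatenated codeword are dependent, so covertness of each chunk does not give covertness of the whole. The proof in~\cite{ZBJ} first analyzes each chunk by the method of types. It then shows that Willie learns almost nothing about the parity symbols from the systematic chunks, using a second-moment computation with the weight distribution of MDS codes.

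That approach also needs each inner code to hide very accurately on its own. When $p$ is close to $q$, this calls for large inner codebooks, which Bob must search.

\subsection{Our approach}

We treat all chunks at once. A random word of an RS code of rate $R$ over a field of size $K$ agrees with a fixed word on a given set $\cS$ with probability at most $K^{-R|\cS|}$. This bound is a product over the positions in $\cS$, and it is all that the usual soft-covering argument needs. In that argument the dependence between chunks costs no more than shrinking each inner codebook from size $K$ to size $K^R$.

To keep $K$ small, we group the chunks into \emph{frames}. The first few chunks of a frame form its \emph{header}, and their symbols determine a mask that shifts the pulses in the remaining chunks, the \emph{body}. Bob decodes the header, removes the mask, and decodes the body one chunk at a time. Header pulses are repeated and randomly dropped, which makes Bob's advantage over Willie as large as we like. This is wasteful, but headers are a vanishing fraction of the code.

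The individual tools are known. Comparing with the ensemble-averaged output follows~\cite{CBJ,ZBJ}. The use of Jensen's inequality for soft covering is from~\cite{Hayashi,HK}, and splitting according to which inputs agree is familiar from multiple-access resolvability~\cite{Steinberg}. McDiarmid's inequality is used as in~\cite{LCV,TB}, PPM as in~\cite{BG}, and threshold decoding as in~\cite{Bloch}. The header is a prefix channel in the sense of~\cite{CK}, and the mask is a tabulation hash~\cite{CW}. Pulse positions were masked with a pre-shared key in~\cite{Optical}. What we add is the product bound as a way of handling the outer code, and the frame construction.

\section{Model}\label{sec:model}

The model is that of~\cite{ZBJ}. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Relative entropy $\KL$ is in nats, and $\V(P,Q)=\frac12\sum_z|P(z)-Q(z)|$.

\noindent\textbf{Encoder:} If Alice's status is $T=0$, her message is $M=0$ and she sends $0^n$. If $T=1$, then $M$ is uniform on $\{1,\dots,N\}$ and she sends a codeword in $\{0,1\}^n$ determined by $M$. The \emph{relative throughput} is $(\log N)/\sqrt n$.

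\noindent\textbf{Decoder:} Bob computes $\hat M$ from the output $Y$ of a BSC($p$). His probability of error is $P_{err}=\max_{i\in\{0,1\}}\PP(\hat M\ne M\mid T=i)$.

\noindent\textbf{Estimator:} Willie sees the output $Z$ of a BSC($q$), whose law is $P_0$ if $T=0$ and $P_1$ if $T=1$. The code is \emph{$(1-\epsilon_d)$-covert} if the false-alarm and missed-detection probabilities of every test sum to at least $1-\epsilon_d$. Equivalently, $\V(P_0,P_1)\le\epsilon_d$.

\noindent\textbf{Complexity:} An \emph{operation} is a table lookup, an addition or comparison of $\OO(\log n)$-bit integers, or an arithmetic operation in the field of the outer code. Each costs $\OO(\log n)$, which is what~\cite{ZBJ} charges for a field operation. The encoder outputs the positions of the ones in the codeword.

\section{Main Result}\label{sec:result}

The weight and throughput parameters of~\cite{ZBJ} are
\[
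k_2=\frac{2\epsilon_d\sqrt{q(1-q)}}{1-2q},\qquad r_u=k_2(1-2p)\log\frac{1-p}{p}.
\]

\begin{theorem}\label{thm:main}
Let $0<p<q<1/2$, $0<\epsilon_d<1$ and $0<\gamma<1/2$. For all sufficiently large $n$ there is an ensemble of concatenated codes of blocklength $n$ such that, with probability at least $1-2\exp(-n^{\gamma/2})$, a code drawn from it has the following properties.
\begin{enumerate}
\item Its relative throughput is $r_u\big(1-(\log n)^{-1/4}\big)$, with the message length rounded up to a whole number of outer symbols.
\item It has a decoder with $P_{err}\le\exp\big(-\Omega(\sqrt n/(\log n)^{7/4})\big)$.
\item It is $(1-\epsilon_d)$-covert.
\item Encoding has complexity $\OO(\sqrt n\log n)$. Decoding and storing the code have complexity $\OO(n^{1+\gamma}\log n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{ZBJ} asserts, for small $\epsilon_d$, that some concatenated ensemble achieves the following with probability super-polynomially close to one: the throughput and encoding complexity above, error at most $\exp(-2\sqrt n/(k_1(\log n)^2))$, $(1-\epsilon_d-4n^{-\delta/4})$-covertness, and decoding and space complexity at most $n^{r_uk_1+1}$. There $\delta=0.01$, and $k_1$ is a positive constant defined by a min--max problem in $p,q,\epsilon_d$. All of this follows from Theorem~\ref{thm:main} with any $\gamma<\min\{1/2,r_uk_1\}$. Only the positivity of $k_1$ is needed.
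\end{remark}

From now on $n$ is sufficiently large, and implied constants depend only on $p,q,\epsilon_d,\gamma$.

\section{Code Design and Computational Complexity}\label{sec:code}

\subsection{Cells}

A \emph{cell} of type $(t,\theta)$ consists of $t$ consecutive channel uses. An \emph{unselected} cell carries $0^t$. A \emph{selected} cell carries $1^t$ if a Bernoulli($\theta$) bit, its \emph{gate}, equals one, and carries $0^t$ otherwise.

For $\beta\in\{p,q\}$, let $\ell_\beta$ be the likelihood ratio, selected against unselected, of the cell's output through a BSC($\beta$). It takes finitely many values, all positive. Write $\E_1$ and $\E_0$ for expectations over the output of a selected and an unselected cell, so that $\E_1 f=\E_0[\ell_\beta f]$ and $\E_0\ell_\beta=1$.

For a single channel use with input $0$, the likelihood ratio of input $1$ against input $0$ has mean $1$ and variance $\chi_\beta=(1-2\beta)^2/(\beta(1-\beta))$. Since $\ell_\beta$ is $1-\theta$ plus $\theta$ times a product of $t$ such ratios,
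\[
v_\beta\triangleq\E_0(\ell_\beta-1)^2=\theta^2\big((1+\chi_\beta)^t-1\big),\qquad \E_1\ell_\beta=1+v_\beta .
\]
Let $D=\E_1\ln\ell_p>0$. The symbols $\ell_\beta,v_\beta,D$ always refer to the type of cell under discussion. \emph{Body cells} have type $(1,1)$, so for them $D=(1-2p)\ln\frac{1-p}{p}$. The next lemma fixes the type of the \emph{header cells}. We use the expansion
\begin{equation}\label{eq:taylor}
x\ln x=(x-1)+\tfrac12(x-1)^2+\OO(|x-1|^3),\qquad x>0.
\end{equation}

\begin{lemma}\label{lem:cells}
There are an integer $\tau\ge1$ and a header type $(t,\theta)$, with $\theta$ a power of $1/2$, such that
\[
\ln\E_1\ell_q^{1/\tau}<D/\tau\ \text{ for body cells},\qquad
\ln\E_1\ell_q\le\gamma D/2\ \text{ for header cells}.
\]
\end{lemma}

\begin{proof}
For body cells, as $\tau\to\infty$ we have $\tau\ln\E_1\ell_q^{1/\tau}\to\E_1\ln\ell_q=(1-2q)\ln\frac{1-q}{q}<D$.

For header cells, $v_q/v_p$ does not depend on $\theta$, and it tends to zero as $t\to\infty$ because $\chi_q<\chi_p$. Fix $t$ with $v_q/v_p\le\gamma/6$. By~\eqref{eq:taylor}, $D=\E_0[\ell_p\ln\ell_p]=v_p/2+\OO(\theta^3)$, which is at least $v_p/3$ for small $\theta$. Then $\ln\E_1\ell_q\le v_q\le\gamma D/2$.
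\end{proof}

\subsection{Outer encoder and inner encoders}

Set
\[
\eta=(\log n)^{-1/4},\quad K=2^{\lceil(1/2+\gamma)\log n\rceil},\quad
k=\left\lceil\frac{(1-\eta)r_u\sqrt n}{\log K}\right\rceil,\quad
J=\lceil\eta^{-2}\rceil,\quad m=\left\lceil\frac{\sqrt n}{k_2}\right\rceil .
\]
Let $L=FJ$ be the least multiple of $J$ that is at least $(1+\eta/4)k$. Thus $L=\Theta(\sqrt n/\log n)$.

\noindent\textbf{Layout:} A codeword has $F$ frames of $J$ chunks each. The first $\tau$ chunks of a frame are made of header cells and the others of body cells. A chunk consists of
\[
\mu=\big\lceil(1+\eta/4)(\ln K)/D\big\rceil=\Theta(\log n)
\]
\emph{slots}, and a slot consists of $m$ cells, of which exactly one will be selected. For body cells $r_u\ln2=k_2D$. Since $(1+\eta/4)^2(1-\eta)=1-\eta/2+\OO(\eta^2)$, the total numbers of body and header slots satisfy
\begin{equation}\label{eq:slots}
n_{\rm b}\le\big(1-\eta/2+\OO(\eta^2)\big)k_2\sqrt n,\qquad n_{\rm h}=\OO(\eta^2\sqrt n).
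\end{equation}
The slots occupy $m(n_{\rm b}+tn_{\rm h})\le n$ channel uses, and the rest carry zeros.

\noindent\textbf{Outer encoder:} Let $\F$ be the field of size $K$. When $T=1$ we identify $M$ with an element of $\F^k$, which gives Property~1. Lin, Chung and Han~\cite{LCH} construct polynomials $X_0,\dots,X_{K-1}$ over $\F$, with $\deg X_j=j$, such that for each power of two $h\le K$, a linear combination of $X_0,\dots,X_{h-1}$ can be evaluated at $h$ fixed distinct points in $\OO(h\log h)$ field operations. Take the least such $h\ge L$. The \emph{inner-messages} $W_1,\dots,W_L$ are the values of $\sum_{j<k}M_jX_j$ at $L$ of these points. They form a word of an $[L,k]$ RS code.

The message also supplies the gates. Each header slot is assigned its own $\log(1/\theta)$ message bits, and its gate is their product. By~\eqref{eq:slots} these bits fit in the last $k-k_0$ coordinates of $M$, where $k_0=(1-\OO(\eta^2))k$. Let $G$ be the vector of these gates, which are independent Bernoulli($\theta$) bits. Gates in body slots equal one.

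Given the last $k-k_0$ coordinates of $M$, any $k_0$ inner-messages are independent and uniform, by polynomial interpolation. Also $\min\{s,k_0\}\ge sk_0/L$ for $0\le s\le L$. Hence, for every $w\in\F^L$ and every set $\cS$ of chunks,
\begin{equation}\label{eq:agree}
\PP\big(W_i=w_i\text{ for all }i\in\cS\mid G\big)\le K^{-\min\{|\cS|,k_0\}}\le\pi^{|\cS|},
\qquad \pi\triangleq K^{-k_0/L}=K^{-1+o(1)}.
\end{equation}

\noindent\textbf{Inner encoders:} A \emph{pattern} assigns an element of $\mathbb Z_m$ to every slot. The \emph{reach} of a body chunk is the chunk itself. The reach of a header chunk is the chunk itself together with the body of its frame. For each chunk $i$ and each $w\in\F$, independently draw a \emph{table entry} $C_i(w)$, uniform among the patterns that vanish outside the reach of $i$. These $LK$ entries define the random code $\mathbf C$. Alice computes
\begin{equation}\label{eq:U}
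U=\sum_{i=1}^L C_i(W_i)\pmod m
\end{equation}
and selects cell $U_j$ in slot $j$. Each frame is thus an inner-codeword, determined by its $J$ inner-messages and its gates.

\subsection{Outer decoder and inner decoders}

Let $Y_{j,a}$ and $Z_{j,a}$ be Bob's and Willie's outputs in cell $a$ of slot $j$. Bob decodes each frame separately, header first. In chunk $i$, each candidate $w\in\F$ predicts through~\eqref{eq:U} a cell $u_j$ in each slot $j$ of the chunk. In a body chunk this prediction uses the decoded header symbols. The candidate \emph{passes} if
\begin{equation}\label{eq:test}
\prod_{j\in\text{chunk }i}\ell_p(Y_{j,u_j})\ge K^{1+\eta/8}.
\end{equation}
If exactly one candidate passes, Bob adopts it. Otherwise he \emph{erases} the frame.

If more than half of the frames are erased, Bob outputs $\hat M=0$. Otherwise he sets the symbols of erased frames to zero and runs an RS decoder that corrects up to $(L-k)/2$ errors.

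\subsection{Space complexity and computational complexity}

There are $\OO(\sqrt n)$ slots, and each lies in the reach of at most $\tau+1$ chunks. So the tables hold $\OO(K\sqrt n)$ elements of $\mathbb Z_m$, and encoding takes $\OO(L\log L+\sqrt n)=\OO(\sqrt n)$ operations.

The outcome of~\eqref{eq:test} depends only on how often each of the finitely many cell outputs occurs in the product, so it can be read from a table of polylogarithmic size. All the tests together therefore take $\OO(K\sqrt n)$ operations. RS decoding takes $\OO(L^2)$ operations~\cite[Ch.~6]{Roth}, and so does recovering $M$ from $k$ corrected symbols with a stored $k\times k$ matrix. Since $K\sqrt n=\OO(n^{1+\gamma})$ and $L^2\le n$, Property~4 follows.

\section{Definitions and Probability Distributions of Interest}\label{sec:def}

In this section and the next $T=1$, and $\E$ averages over the code, the message and the noise. Given $M$, the pattern $U$ is uniform. So $U$ is independent of $G$, and the pairs (selected cell, slot output) are independent across slots.

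Let $\bar P_1=\E_{\mathbf C}P_1$ be the \emph{ensemble-averaged active distribution}. Relative to silence, the output of slot $j$ has likelihood ratio $\ell_q(Z_{j,a})$ if cell $a$ is selected. Under $\bar P_1$ its likelihood ratio is therefore
\[
\bar\ell_j=\frac1m\sum_{a\in\mathbb Z_m}\ell_q(Z_{j,a}),
\qquad\text{and}\qquad \frac{\bar P_1(Z)}{P_0(Z)}=\prod_j\bar\ell_j .
\]
To the chunks we attach the independent random variables
\[
\Lambda_i=\pi\prod_{j\in\text{chunk }i}\frac{\ell_q(Z_{j,U_j})}{\bar\ell_j},\qquad 1\le i\le L.
\]

\begin{lemma}\label{lem:moments}
For body chunks $\E\Lambda_i^{1/\tau}\le1$. For header chunks $\E\Lambda_i\le K^{-1+\gamma/2+o(1)}$.
\end{lemma}

\begin{proof}
All but one of the $m$ cells of a slot are unselected, so $\bar\ell_j\to1$ in probability by the law of large numbers. Both $\ell_q$ and $\bar\ell_j$ lie in a fixed compact subinterval of $(0,\infty)$. For fixed $s>0$, the $s$-th moment of $\ell_q(Z_{j,U_j})/\bar\ell_j$ therefore tends to $\E_1\ell_q^s$. A chunk has $(1+o(1))(\ln K)/D$ independent and identically distributed slots, so
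\[
\E\Lambda_i^s=K^{-s+(\ln\E_1\ell_q^s)/D+o(1)}.
\]
Take $s=1/\tau$ or $s=1$ and apply Lemma~\ref{lem:cells}.
\end{proof}

\section{Proof of Covertness}\label{sec:covert}

We compare both $P_0$ and $P_1$ with $\bar P_1$.

\begin{lemma}\label{lem:average}
$\V(P_0,\bar P_1)\le(1-\eta/5)\epsilon_d$.
\end{lemma}

\begin{proof}
Under $P_0$, the variable $\bar\ell_j$ is an average of $m$ bounded i.i.d.\ variables of mean $1$ and variance $v_q$. Its fourth central moment is $\OO(m^{-2})$, so its third absolute central moment is $\OO(m^{-3/2})$. By~\eqref{eq:taylor}, slot $j$ contributes $\E_{P_0}[\bar\ell_j\ln\bar\ell_j]=v_q/(2m)+\OO(m^{-3/2})$ to $\KL(\bar P_1\|P_0)$. For body cells $v_q=\chi_q=4\epsilon_d^2/k_2^2$. Summing over the slots with~\eqref{eq:slots} gives
\[
\KL(\bar P_1\|P_0)\le2\epsilon_d^2\big(1-\eta/2+\OO(\eta^2)\big).
\]
Now apply Pinsker's inequality $\V\le\sqrt{\KL/2}$.
\end{proof}

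\begin{lemma}\label{lem:cover}
$\E\,\KL(P_1\|\bar P_1)\le n^{-\gamma/2}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:cover}}

Let $H$ consist of $M$, $Z$ and the $L$ entries $C_i(W_i)$ that Alice uses. Given $H$, the other entries are still independent and uniform. Since $Z$ has law $P_1$ given the code, Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\E\,\KL(P_1\|\bar P_1)=\E\ln\frac{P_1(Z)}{\bar P_1(Z)}\le\E\ln\frac{\E[P_1(Z)\mid H]}{\bar P_1(Z)}.
\end{equation}

The numerator on the right is the conditional probability that a fresh uniform message $M'$, sent with the same code and fresh noise, produces the output $Z$. Let $W',G',U'$ be the inner-messages, gates and pattern of $M'$. Then
\[
U'-U=\sum_{i:\,W'_i\ne W_i}\big(C_i(W_i')-C_i(W_i)\big).
\]
Given $H$ and $M'$, the terms of this sum are independent, and each is uniform on the reach of its chunk. Let $\cA$ be the set of chunks outside all these reaches. Then $U'=U$ on $\cA$, and $U'$ is uniform elsewhere.

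Call a set of chunks \emph{closed} if, whenever it contains a body chunk, it contains the whole header of that frame. The set $\cA$ is closed. Moreover $W'=W$ on $\cA$, so~\eqref{eq:agree} gives $\PP(\cA=\cS\mid H,G')\le\pi^{|\cS|}$ for every $\cS$.

Let $P_\cS(\cdot\mid g)$ be Willie's output law when the gates are $g$ and the pattern equals $U$ on $\cS$ and is uniform elsewhere. We obtain
\begin{equation}\label{eq:expand}
\E[P_1(Z)\mid H]\le\sum_{\cS\text{ closed}}\pi^{|\cS|}\,\E_{G'}P_\cS(Z\mid G')
=\bar P_1(Z)\sum_{\cS\text{ closed}}\ \prod_{i\in\cS}\Lambda_i .
\end{equation}
The equality holds because, after averaging over the independent gates, slot $j$ has likelihood ratio $\ell_q(Z_{j,U_j})$ inside $\cS$ and $\bar\ell_j$ outside.

The last sum factors over the frames. Within one frame, a closed set either lies in the header or contains it. So the factor of a frame is at most $x+y$, where
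\[
x=\prod_{i\in\text{header}}(1+\Lambda_i),\qquad
y=\prod_{i\in\text{header}}\Lambda_i\prod_{i\in\text{body}}(1+\Lambda_i).
\]
We have $x\ge1$, and $(1+a)^{1/\tau}\le1+a^{1/\tau}$ for $a\ge0$. Hence
\[
\ln(x+y)\le\ln x+\ln(1+y)\le\ln x+\tau y^{1/\tau}
\le\sum_{i\in\text{header}}\Lambda_i+\tau\prod_{i\in\text{header}}\Lambda_i^{1/\tau}\prod_{i\in\text{body}}\big(1+\Lambda_i^{1/\tau}\big).
\]
Take expectations, using independence. Chunk $1$ is a header chunk, and each of the $\tau$ header factors has mean at most $(\E\Lambda_1)^{1/\tau}$ by concavity. Each body factor has mean at most $2$ by Lemma~\ref{lem:moments}. So $\E\ln(x+y)\le\tau(1+2^J)\E\Lambda_1$.

Finally, $F\le\sqrt n$ and $2^J=n^{o(1)}$. By~\eqref{eq:jensen}, \eqref{eq:expand} and Lemma~\ref{lem:moments},
\[
\E\,\KL(P_1\|\bar P_1)\le F\tau(1+2^J)\,\E\Lambda_1
\le n^{\frac12-(\frac12+\gamma)(1-\frac\gamma2)+o(1)}
=n^{-\frac{3\gamma}4+\frac{\gamma^2}2+o(1)}.
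\]
This is at most $n^{-\gamma/2}$ because $\gamma<1/2$. \qed

\subsection{Concluding the proof of covertness}

McDiarmid's inequality~\cite{McD} states the following. If $f$ is a function of $d$ independent variables, and changing any one of them changes $f$ by at most $c$, then $\PP(f\ge\E f+a)\le\exp(-2a^2/(dc^2))$ for all $a>0$.

Apply it to $f=\V(P_1,\bar P_1)$ as a function of the $d=LK$ table entries. Each $W_i$ is uniform, so one entry affects only a fraction $1/K$ of the codewords. We may thus take $c=1/K$, and $dc^2=L/K\le n^{-\gamma}$. Lemma~\ref{lem:cover}, Pinsker's inequality and concavity of the square root give $\E f\le n^{-\gamma/4}$. Take $a=n^{-\gamma/4}$ and use Lemma~\ref{lem:average}. Except with probability at most $\exp(-n^{\gamma/2})$,
\[
\V(P_0,P_1)\le(1-\eta/5)\epsilon_d+2n^{-\gamma/4}\le\epsilon_d .
\]
This is Property~3.

\section{Proof of Reliability}\label{sec:reliable}

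When $T=1$, call a frame \emph{bad} if it is erased or decoded wrongly. When $T=0$, call it bad if it is not erased. Probabilities are over the code, the message and the noise.

\subsection{Probability of decoding error of one frame}

\begin{lemma}\label{lem:frame}
For either value of $T$, the frames are bad independently, each with probability $\exp(-\Omega(\sqrt{\log n}))=o(\eta)$.
\end{lemma}

\begin{proof}
Given $M$, the frames involve disjoint tables and disjoint noise, so they are bad independently. The entries of each table are i.i.d., so the conditional probability that a frame is bad depends on $M$ only through that frame's gates. Different frames have independent gates, and unconditional independence follows.

Let $T=0$. For each candidate in the first chunk of a frame, the product in~\eqref{eq:test} has mean $1$. By Markov's inequality and the union bound, some candidate passes with probability at most $K^{-\eta/8}$. Otherwise the frame is erased.

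Let $T=1$, and consider the tests~\eqref{eq:test} performed with the true header symbols. If in every chunk of a frame the true candidate alone passes, then the frame is not bad. For the true candidate, the natural logarithm of the product is a sum of $\mu$ bounded i.i.d.\ terms, with total mean $\mu D\ge(1+\eta/4)\ln K$. By Hoeffding's inequality, this candidate fails with probability
\[
\exp\big(-\Omega((\eta\ln K)^2/\mu)\big)=\exp\big(-\Omega(\sqrt{\log n})\big).
\]
A false candidate involves an entry that Alice did not use, so the cells it predicts are uniform and independent of $(U,Y)$. In each slot it hits the selected cell with probability $1/m$. Its product therefore has mean $(1+v_p/m)^\mu\le2$, and some false candidate passes with probability at most $2K^{-\eta/8}$. Since $K^{-\eta/8}=\exp(-\Omega((\log n)^{3/4}))$, a union bound over the $J=\OO(\sqrt{\log n})$ chunks finishes the proof.
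\end{proof}

\subsection{Probability of error of the concatenated code}

Let $B$ be the number of bad frames, and suppose that $B\le\eta F/10$. If $T=0$, more than half of the frames are erased and Bob outputs $0$. If $T=1$, fewer than half are erased and at most $\eta L/10\le(L-k)/2$ symbols are wrong, so Bob outputs $M$. By Lemma~\ref{lem:frame}, for either value of $T$,
\[
\PP(B>\eta F/10)\le e^{-\eta F/10}\,\E e^{B}\le e^{-\eta F/10}\big(1+o(\eta)\big)^F\le e^{-\eta F/20}.
\]
Hence $\E_{\mathbf C}P_{err}\le2e^{-\eta F/20}$. By Markov's inequality, $P_{err}\le e^{-\eta F/40}$ except with probability at most $2e^{-\eta F/40}$ over the code. Since $\eta F=\Theta(\sqrt n/(\log n)^{7/4})$, this is Property~2.

Properties~1 and~4 hold for every code in the ensemble. Properties~2 and~3 fail with total probability at most $2e^{-\eta F/40}+\exp(-n^{\gamma/2})\le2\exp(-n^{\gamma/2})$. Theorem~\ref{thm:main} is proved. \qed

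\section{Conclusion and Future Directions}

Covertness of a concatenated code needs very little from the outer code: the product bound~\eqref{eq:agree} and uniform symbols suffice. With a short header in each frame, the same argument gives a decoding exponent arbitrarily close to one for all $p<q$.

The result is asymptotic. The implied constants and the required blocklength grow as $p$ approaches $q$ or $\gamma$ approaches zero, and we have not optimized them. We have also kept the throughput $r_u$ of~\cite{ZBJ}, which is below the optimum for variational distance found in~\cite{TB} because Lemma~\ref{lem:average} uses Pinsker's inequality. It would be interesting to replace the random tables by explicit ones while keeping the proof this short.

\end{document}
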